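\documentclass[twocolumn,showkeys]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ptl}{\partial}
\newcommand{\Dt}{\mathrm{D}_t}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\gr}{\mathrm{gr}\,}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Determination of the motion of an ideal fluid from a single field in the Lagrangian space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The motion of an ideal fluid is a transformation from the $a$-space of particle labels to the physical $x$-space. Kambe proposed that its Jacobian matrix is fixed by the nine relations between the Lagrangian and Eulerian components of velocity, acceleration and vorticity. We show that these relations always leave a shear undetermined, but that generic flows obey a much stronger uniqueness theorem. The Lagrangian velocity alone, given on any connected open set of labels and times, determines the transformation there up to a constant rigid motion. The pressure alone determines it up to a Galilean transformation and a constant scale. No Eulerian field has to be given, and the equation of state and the metric of the $x$-space need not be known. The theorem covers smooth compressible and incompressible flows in a periodic box. The exceptional initial data form a meagre set of probability zero, which is not empty.
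\end{abstract}

\keywords{Euler's equation, Lagrangian coordinates, Weber's transformation, Uniqueness, Sound cone}

\maketitle

\section{Introduction}

Since Weber's paper of 1868 \cite{We68}, it has been known that the equations of an ideal fluid become simple when the velocity is resolved along the particle coordinates $a$. The resulting covector $V$ is the density conserved by Noether's theorem for the relabeling of particles \cite{Ec60}. Its curl is Cauchy's invariant. However, $V$ consists of scalar products, and it does not show where the particles are. This paper asks whether their positions can be recovered from quantities of this kind.

The question was raised by Kambe \cite{Ka07,Ka08} in his variational formulation based on the gauge principle. He noted that the equations in the $a$-space leave a local rotation free. After adding a Lagrangian for the vorticity, he concluded that three vectors (velocity, acceleration and vorticity), each given in both spaces, determine the nine elements of $\ptl x/\ptl a$. The conclusion rests on a count of equations. Later work on the variational principle \cite{Yo09,FF10} has dealt with the number and meaning of the Clebsch potentials, and we know of no proof of the uniqueness statement.

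We find that the nine relations are never independent, and that uniqueness fails for certain flows even when all three vectors are known at all times (Sec.~\ref{2B}). For a generic flow, on the other hand, almost all of this information is unnecessary. The velocity $V$ alone determines the transformation, as does the acceleration alone, or the single scalar $p$. It is even enough to know the isobaric surfaces in the $a$-space. In each case a finite number of constants remain free, and they correspond to symmetries of the data. The comparison is made with every ideal fluid on every Riemannian three-manifold. The precise statement is Theorem~\ref{main} of Sec.~\ref{5A}.

Related results are of three kinds. Oh and Savelyev \cite{OS25} show that a generic contact form has few symmetries; in our setting this concerns the case in which the velocity is given in both spaces. Uhlmann, Yi and Zhai \cite{UYZ26} determine a polytropic flow with nonzero vorticity from active measurements near a trajectory. They reach regions away from the observer, which we do not, whereas we use one undisturbed flow and no positions. The identification of a differential equation from a single solution is studied in \cite{HZZ22,SBBK22,By24,BHOT26}. There the coordinates in which the equation is posed are known, while here they are the unknowns.

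The proof is based on the following observation. If a second flow reproduces the data of a generic flow, then it must also be able to reproduce every short sound wave superposed on it. The two flows therefore have the same sound cone. That a characteristic cone fixes a conformal structure is a familiar principle of inverse problems (see e.g.\ \cite{KLU18}). We make the observation rigorous by combining Sard's theorem \cite{Sa42} with a standard argument on filtered modules \cite[App.~D]{HTT08}. In an incompressible fluid the sound waves are replaced by harmonic exponentials, as used by Calder\'on \cite{Ca80}.

\section{Equations in $a$-space}

\subsection{Lagrangian and the three vectors \label{2A}}

All fields are $C^\infty$. Let $X(\tau,a)$ be the position of the particle $a$ at time $\tau=t$, and put $F=\ptl X/\ptl a$ and $J=\det F>0$. The Eulerian fields are $2\pi$-periodic in each coordinate of $x\in\RR^3$. We consider three classes of fluid.

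(C) \emph{Compressible.} The density is $\rho=\varrho(p,s)>0$, with $\kappa\equiv\ptl\varrho/\ptl p>0$. Here $\varrho$ is a given smooth function on an open set, $s$ is the entropy, and $\kappa^{-1/2}$ is the speed of sound.

(B) \emph{Homentropic.} The same, with $s$ a fixed constant.

(I) \emph{Incompressible.} Here $\rho=1$ and $\kappa=0$.

The motions are the extremals of the Lagrangian $\int(\frac12|X_\tau|^2-\epsilon)\,\dd m$, where $\epsilon$ is the internal energy. In case (I) the volume is constrained. With $v=X_\tau$, $\A=X_{\tau\tau}$ and $\omega=\nabla\times v$, the three vectors in the $a$-space are
\begin{equation}
V=F^Tv,\qquad \A_a=F^T\A,\qquad \Omega_a=JF^{-1}\omega . \label{three}
\end{equation}
The equations of motion are
\begin{equation}
\A_a=-\rho^{-1}\nabla_a p,\quad \ptl_\tau(\rho J)=0,\quad \ptl_\tau s=0 . \label{lag}
\end{equation}
One may use the mass coordinates of \cite{Ka07}, for which $\rho J=1$, but this is not required.

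\subsection{Arbitrariness in the transformation \label{2B}}

The nine relations of \cite{Ka07} are (\ref{three}), regarded as equations for $F$. Choose $n\ne0$ orthogonal to $v$ and $\A$, and then $m\neq0$ orthogonal to $n$ and $\omega$. For every real $\gamma$, the matrix $\Sigma=I+\gamma\,nm^T$ satisfies
\[
\det\Sigma=1,\quad \Sigma^Tv=v,\quad \Sigma^T\A=\A,\quad \Sigma\omega=\omega .
\]
Hence $\Sigma F$ solves (\ref{three}) whenever $F$ does, with the same $J$. The nine relations never determine $F$ at a point.

This freedom can occur in an actual motion. In cylindrical coordinates $(r,\vartheta,x^3)$, consider the steady flow
\begin{equation}
v=\varepsilon\chi(r)(r e_\vartheta+e_3),\qquad p'(r)=\varepsilon^2\rho\, r\chi^2, \label{swirl}
\end{equation}
where $\chi=1$ for $r\le1$, $\chi=0$ for $r\ge2$, and $s$ is constant. For small $\varepsilon>0$ it exists in each class, and it extends periodically. Take nonzero functions $f_1,f_2$ with compact support in $0<r<1$ such that $r^2f_1'+f_2'=0$. The map
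\[
\psi(r,\vartheta,x^3)=(r,\ \vartheta+f_1(r),\ x^3+f_2(r))
\]
preserves $r$, the volume, the vector field $v$, and the 1-form $\varepsilon\chi(r^2\dd\vartheta+\dd x^3)$. Thus $X$ and $\psi\circ X$ have the same Eulerian fields, and the same $V$, $\A_a$, $\Omega_a$, $\rho$ and $p$ at all times. They are not related by a rigid motion, although $v$, $\A$ and $\omega$ are linearly independent for $0<r<1$. A uniqueness theorem must therefore exclude some flows.

In classes (B) and (I), the vorticity alone is never sufficient. Transport the initial density and velocity 1-form by any volume-preserving diffeomorphism of the periodic box, and in case (I) add a gradient to restore $\dv\,v=0$. The resulting motion has the same invariant $\Omega_a$.

\subsection{A second flow \label{2C}}

Let $\U$ be a connected open set of points $(\tau,a)$ at which $X$ is defined. By a \emph{second flow} on $\U$ we mean the following:
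\begin{itemize}
\item a map $\tilde X$ from $\U$ to any Riemannian three-manifold $(\tilde M,\tilde h)$, with $\ptl\tilde X/\ptl a$ invertible;
\item functions $\tilde\rho>0$, $\tilde p$, $\tilde s$ on $\U$ that satisfy (\ref{lag}) together with $\tilde X$;
\item a relation $\tilde\rho=\tilde\varrho(\tilde p,\tilde s)$, with any smooth $\tilde\varrho$.
\end{itemize}
Scalar products, volume and acceleration are taken with respect to $\tilde h$. Thus the components of $\tilde V$ and $\tilde\A_a$ are $\tilde h(\tilde X_\tau,\ptl\tilde X/\ptl a^i)$ and $\tilde h(\tilde\nabla_\tau\tilde X_\tau,\ptl\tilde X/\ptl a^i)$. We put $\tilde\kappa=\ptl\tilde\varrho/\ptl\tilde p$, which may vanish. No periodicity, boundary condition or genericity is imposed on the second flow.

\section{Equations in $x$-space}

\subsection{Euler's equation and generic data \label{3A}}

With $\Dt=\ptl_t+v\cdot\nabla$, the first flow satisfies
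\begin{equation}
\rho\Dt v+\nabla p=0,\quad \kappa\Dt p+\rho\,\dv\,v=0,\quad \Dt s=0 . \label{euler}
\end{equation}
The last equation and the unknown $s$ are omitted in cases (B) and (I). Let $\D$ be the set of initial data, with the $C^\infty$ topology. Its elements are $(v,p,s)$ in case (C), $(v,p)$ in case (B), and divergence-free $v$ in case (I). It is an open subset of a separable Fr\'echet space.

We use the classical theory of the Cauchy problem \cite{Ka75,EM70}. Each datum has a unique smooth solution on a maximal open time interval. The data whose solution exists at time $t$ form an open set, on which the solution map $\Phi_t$ is continuous, with inverse $\Phi_{-t}$. The energy estimate for difference quotients shows that $\Phi_t$ is $C^1$, in the sense that its directional derivative exists and is jointly continuous.

Call a subset of $\D$ \emph{thin} if it is contained in a countable union of sets $f^{-1}(\mathcal K)$. Here $f$ is a $C^1$ submersion from an open subset of $\D$ to a finite-dimensional manifold, and $\mathcal K$ is a compact set of measure zero. Thin sets have the following properties.

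(i) They are meagre, because a submersion is an open map.

(ii) They have probability zero for random data of the following kind. Let $\{u_n\}$ be a sequence with dense span, such as a real Fourier basis. Take a series $u_*+\sum\gamma_nu_n$ that converges almost surely in $C^\infty$, where the $\gamma_n$ are independent and have densities. The domain of $f$ is the union over $n$ of the open sets on which $\dd f$ is onto when restricted to the span of $u_1,\dots,u_n$. On each of these sets the assertion follows by conditioning on the $\gamma_j$ with $j>n$.

(iii) The preimage of a thin set under $\Phi_t$ is thin.

(iv) The zero set of a nonzero continuous polynomial is thin. Indeed, at each zero, some iterated derivative of the polynomial along the $u_n$ (possibly of order zero) vanishes and has nonzero differential.

\subsection{Taylor coefficients at a point \label{3B}}

Fix a point $P=(t_0,x_0)$. For $\zeta=(\zeta_0,\xi)\in\CC^4$, put
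\begin{equation}
\sigma=\zeta_0+v\cdot\xi,\qquad q(\zeta)=\xi\cdot\xi-\kappa\sigma^2, \label{cone}
\end{equation}
where the dot product is bilinear. The set $q=0$ is the \emph{sound cone}. The quadratic form $q$ has rank at least three, so it is irreducible over $\CC$, also in case (I).

For $r\ge1$, let $S_r$ be the set of Taylor polynomials of $(v,p,s)$ of degree at most $r$ at $P$ that satisfy (\ref{euler}) through order $r-1$. In case (I) we discard the terms of $p$ that depend on $t$ alone, since they do not enter the equations.

The principal part of (\ref{euler}), frozen at $P$, has determinant $-\rho^3\sigma^2q$, with an extra factor $\sigma$ in case (C). A nonzero homogeneous scalar operator with constant coefficients is surjective between the corresponding spaces of homogeneous polynomials, because its transpose is multiplication by a nonzero polynomial. By Cramer's rule, the frozen system maps the homogeneous polynomials of each degree $j\ge1$ onto those of degree $j-1$. The equations defining $S_r$ therefore have independent differentials, at real and at complex solutions.

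Thus $S_r$ is a manifold. Its tangent space consists of the polynomials of degree at most $r$ that satisfy the linearized equations through order $r-1$. In particular, if $q(\zeta)=0$, the complexified tangent space contains the \emph{sound wave}
\begin{equation}
(\delta v,\delta p,\delta s)=(\xi,\,-\rho\sigma,\,0)\,\varphi^r, \label{wave}
\end{equation}
where $\varphi=\zeta_0(t-t_0)+\xi\cdot(x-x_0)$.

\begin{lemma} \label{jets}
If $\mathcal K\subset S_r$ is compact and has measure zero, the data whose solution has its Taylor polynomial at $P$ in $\mathcal K$ form a thin set.
\end{lemma}

\emph{Proof.} By (iii) and a translation, we may take $P=0$. Let $\pi:\D\to S_r$ give the Taylor polynomial of the solution. In cases (C) and (B), the equations express time derivatives in terms of space derivatives. So $S_r$ is parametrized by the spatial Taylor polynomial of the datum, and $\pi$ is a submersion.

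In case (I), the coefficients of the Taylor series $\sum v_nt^n$ obey
\[
(n+1)v_{n+1}=-\mathbb P\sum_{i+j=n}(v_i\cdot\nabla)v_j ,
\]
where $\mathbb P$ projects on divergence-free fields. Hence $\pi$ is a continuous polynomial map, and it extends to complex data. It suffices to show that $\dd\pi$ maps onto the complex tangent space $\T$ at one complex datum. For then some minor of $\dd\pi$ of size $\dim S_r$ is a nonzero polynomial on $\D$. Its zero set is thin by (iv), and elsewhere $\pi$ is a submersion.

Take the steady datum $v_*=e^{ix^3}e_1$, and let $\T'\subset\T$ be the image of $\dd\pi$ there. Perturb $v_*$ by $b_0e^{ik\cdot x}$, with $k\in\mathbb Z^3$, $k_1\neq0$ and $b_0=(-k_3,0,k_1)$. Put $k^{(n)}=k+ne_3$ and $\nu_n=k^{(n)}\cdot k^{(n)}$. The linearized recursion gives $\delta v=\sum t^nb_ne^{ik^{(n)}\cdot x}$, where
\begin{equation}
i(n+1)b_{n+1}=k_1b_n+b_{n,3}\Big(e_1-\frac{2k_1k^{(n+1)}}{\nu_{n+1}}\Big). \label{rec}
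\end{equation}
The third component of this equation is
\begin{equation}
i(n+1)b_{n+1,3}=k_1\frac{\nu_n-1}{\nu_{n+1}}\,b_{n,3}. \label{rec3}
\end{equation}
The Taylor polynomial $\Psi(k)$ of this perturbation is a rational function of $k$. It lies in $\T'$ for all integer $k$ with $k_1\ne0$. Hence it lies in $\T'$ for all complex $k$ with $\nu_1\cdots\nu_r\neq0$.

Fix $1\le m\le r$, and take $\eta\in\CC^3$ with $\eta\cdot\eta=0$, $\eta_1\ne0$ and $\eta_3\notin\mathbb Q$. Let $k\to\eta-me_3$. Then
\[
\nu_n\to(n-m)^2+2(n-m)\eta_3 ,
\]
which is neither $0$ nor $1$ when $n\neq m$. By (\ref{rec3}), $b_{m-1,3}$ has a nonzero limit. By (\ref{rec}), $\nu_m\Psi(k)$ converges to an element of $\T'$ whose velocity is a nonzero multiple of the Taylor polynomial of
\[
t^m\eta\,e^{i\eta\cdot x}+O(t^{m+1}).
\]
Such $\eta$ are dense in the cone $\eta\cdot\eta=0$, and the powers of $\eta\cdot x$ span the harmonic polynomials. So $\T'$ contains an element with $\delta v=t^m\nabla\phi+O(t^{m+1})$ for every harmonic polynomial $\phi$ of degree at most $r-m+1$.

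Now take any element of $\T$. Its velocity at $t=0$ is a divergence-free polynomial. Cutting off a vector potential shows that this is the Taylor polynomial of a periodic datum. After subtracting an element of $\T'$, we may therefore assume $\delta v=O(t)$. If $\delta v=t^m\beta(x)+O(t^{m+1})$ with $m\geq1$, the linearized equations show that $\beta$ is a gradient and is divergence-free. So this term can be removed by an element of $\T'$. After the steps $m=1,\dots,r$ we have $\delta v=0$, and hence $\nabla\delta p=0$. Thus $\T'=\T$. \hfill$\Box$

\subsection{The second flow seen from the first \label{3C}}

We transfer the second flow to the coordinates $(t,x)$ of the first. Define $g$ by $\tilde X=g(\tau,X)$, let $Dg$ be its spatial differential, and put
\[
G=g(t,\cdot)^*\tilde h,\quad Z=(Dg)^{-1}\ptl_tg,\quad W=v+Z .
\]
Then $\tilde X_\tau=Dg\,W$. Let $\Gamma$ and $\nabla^G$ denote the Christoffel symbols and the connection of $G$. Since $\tilde\nabla_t\ptl_ig=\tilde\nabla_i\ptl_tg$, the acceleration of the second flow is
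\[
Dg\,(\ptl_tW+\nabla^G_vW+\nabla^G_WZ)=Dg\,(\Dt v+R),
\]
where
\begin{equation}
R=\ptl_tZ+((2v+Z)\cdot\nabla)Z+\Gamma(W,W). \label{R}
\end{equation}
Thus $\tilde V=F^TGW$ and $\tilde\A_a=F^TG(\Dt v+R)$. With $\mathcal L_Z$ the Lie derivative, the second flow satisfies
\begin{align}
&\ptl_tG=\mathcal L_ZG, \label{s1}\\
&\tilde\rho\,G(\Dt v+R)+\nabla\tilde p=0, \label{s2}\\
&\Dt\tilde\rho+\tilde\rho\,(\ptl_iW^i+\Gamma^i_{ij}W^j)=0, \label{s3}\\
&\Dt\tilde\rho=\tilde\kappa\Dt\tilde p,\qquad \Dt\tilde s=0 . \label{s4}
\end{align}

It remains to eliminate the unknown equation of state. The rank of $(\tilde p,\tilde s)$ is locally constant on an open dense set. Near a point of that set, choose $y_1,y_2,y_3$ from the list $\tilde p,\tilde s,t,x^1,x^2,x^3$ so that their space-time differentials are independent and their span contains $\dd\tilde p$ and $\dd\tilde s$. Since $\tilde\kappa$ is a function of $(\tilde p,\tilde s)$,
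\begin{equation}
\dd\tilde\kappa\wedge\dd y_1\wedge\dd y_2\wedge\dd y_3=0 . \label{s5}
\end{equation}
Equations (\ref{s1})--(\ref{s5}) are thirteen first-order equations for the thirteen components of
\begin{equation}
z=(G,Z,\tilde\rho,\tilde p,\tilde s,\tilde\kappa). \label{z}
\end{equation}
They contain neither $\tilde h$ nor $\tilde\varrho$, and there are only finitely many choices of the $y_i$.

\section{Relations satisfied by a generic flow}

\subsection{Elimination \label{4A}}

Let $\mathfrak D$ be the ring of differential operators whose coefficients are real formal power series at $P$, filtered by order. Its graded ring is the polynomial ring in $\zeta$ over the power series, which is a commutative Noetherian domain. The next lemma is a form of a standard fact about characteristic varieties \cite[App.~D]{HTT08}. We include the proof.

\begin{lemma} \label{elim}
Let $\mathsf A$ be an $(N+1)\times N$ matrix of operators in $\mathfrak D$ of order at most one, with $N\geq1$. Suppose that its first-order symbol has rank $N$ at $(P,\zeta)$. Then for some $d\geq1$ there is a row $\mathsf C$ of operators of order at most $d$ such that $\mathsf C\mathsf A=0$, and the symbol of $\mathsf C$ of order $d$ is nonzero at $(P,\zeta)$.
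\end{lemma}

\emph{Proof.} Order the rows so that the first $N$ form a matrix $\mathsf A'$ whose symbol has determinant $\Delta$ with $\Delta(P,\zeta)\ne0$. Let $\mathsf a$ be the last row. Consider the left module $\M=\mathfrak D^N/\mathfrak D^N\mathsf A'$, and let $\M_j$ be the image of the rows of order at most $j$. By Cramer's rule, $\Delta$ annihilates $\gr\M$. So an operator $\mathsf T$ of order $N$ with symbol $\Delta$ maps $\M_j$ into $\M_{j+N-1}$.

Let $\mu\in\M_1$ be the class of $\mathsf a$, and give $\mathfrak D\mu$ the induced filtration. Its graded module is a submodule of $\gr\M$, so it is finitely generated. Represent the generators by elements $\mathsf T_i\mu$, and let $j_0\ge0$ bound the orders of the $\mathsf T_i$. By induction on $j$, each element of $\mathfrak D\mu\cap\M_j$ has the form $\mathsf T'\mu$ with $\mathsf T'$ of order at most $j+j_0$.

Take $n>j_0+1$ and $d=nN$. Since $\mathsf T^n\mu\in\M_{1+d-n}$, we have $\mathsf T^n\mu=\mathsf T'\mu$ with $\mathsf T'$ of order less than $d$. This means that $(\mathsf T^n-\mathsf T')\mathsf a=\mathsf S\mathsf A'$ for some row $\mathsf S$. The order of $\mathsf S$ is at most $d$. Otherwise its leading symbol would annihilate the symbol of $\mathsf A'$, contrary to $\Delta\ne0$. The row $\mathsf C=(-\mathsf S,\ \mathsf T^n-\mathsf T')$ has the required properties, since the symbol of its last entry is $\Delta^n$. \hfill$\Box$

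\subsection{The sound cone \label{4B}}

Consider $N+1$ equations
\begin{equation}
E(t,x,j^\ell v,j^1z)=0 \label{E}
\end{equation}
for the velocity $v$ and $N\ge1$ auxiliary functions $z$. Here $j^\ell$ denotes the derivatives of order at most $\ell$, we have $\ell=0$ or $1$, and $E$ is smooth on an open set of its arguments. The two symbols are
\[
E_z(\zeta)=\sum_{|\alpha|=1}\frac{\ptl E}{\ptl z_\alpha}\zeta^\alpha,\qquad
E_v(\zeta)=\sum_{|\alpha|=\ell}\frac{\ptl E}{\ptl v_\alpha}\zeta^\alpha ,
\]
where $z_\alpha$ and $v_\alpha$ stand for space-time derivatives.

\begin{lemma} \label{lift}
For each $E$ there is a thin set of data outside which the following holds. If any smooth $z$ satisfies (\ref{E}) near a point $P\in\mathbb Q^4$ at which the flow is defined, then at $P$
\begin{equation}
\det\big(E_z(\zeta),\ E_v(\zeta)\xi\big)=0\quad\text{whenever } q(\zeta)=0 . \label{det}
\end{equation}
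\end{lemma}

\emph{Proof.} We first define the exceptional set. Fix $P\in\mathbb Q^4$ and $d\geq1$, and put $r=d+\ell$. Let $\mathcal J$ be the space of Taylor polynomials of $z$ of degree at most $d+1$ at $P$. The derivatives of the left side of (\ref{E}) at $P$, through order $d$, form a smooth map $\mathcal E$ on an open subset of $S_r\times\mathcal J$.

For each subset of the components of $\mathcal E$, the points where these components vanish and have independent differentials form a manifold. By Sard's theorem, the critical values of its projection to $S_r$ have measure zero. They form a countable union of compact sets. By Lemma~\ref{jets}, the data whose Taylor polynomial is such a critical value form a thin set. We take the countable union over $P$, $d$ and the subsets.

Now suppose that $z$ solves (\ref{E}) near $P$, and that the determinant is nonzero at some $\zeta$ with $q(\zeta)=0$. Write the linearization of (\ref{E}) along $(v,z)$ as $\mathsf A\,\delta z+\mathsf B\,\delta v$, and expand its coefficients in Taylor series at $P$. Lemma~\ref{elim} provides $d$ and $\mathsf C$. The symbol $C(\zeta)$ at $P$ is a nonzero row with $C(\zeta)E_z(\zeta)=0$. Since the determinant is nonzero,
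\[
C(\zeta)E_v(\zeta)\xi\ne0 .
\]

Consider the linear functional $L(\delta v)=(\mathsf C\mathsf B\,\delta v)(P)$, which has order $r=d+\ell$. If $(\delta v,\delta z)$ belongs to the kernel of $\dd\mathcal E$, then $\mathsf A\,\delta z+\mathsf B\,\delta v$ vanishes through order $d$ at $P$. Applying $\mathsf C$ gives $L(\delta v)=0$. On the sound wave (\ref{wave}), however,
\[
L(\xi\varphi^r)=r!\,C(\zeta)E_v(\zeta)\xi\neq0 .
\]
By taking the real or imaginary part of the wave, we see that the kernel of $\dd\mathcal E$ does not project onto the tangent space of $S_r$.

Choose a maximal subset of components of $\mathcal E$ whose differentials are independent at the Taylor polynomial of our solution. The tangent space of the corresponding manifold at that point is the kernel of $\dd\mathcal E$. So the point is critical for the projection, and the datum lies in the exceptional set. \hfill$\Box$

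Equation (\ref{det}) says that the linear system
\begin{equation}
E_z(\zeta)\hat z+E_v(\zeta)\hat v=0,\qquad \hat v=\theta\xi, \label{amp}
\end{equation}
has a solution $(\hat z,\theta)\neq0$. We shall repeatedly use the irreducibility of $q$: if a product of polynomials vanishes on the sound cone, then $q$ divides one of the factors, and that factor cannot be a nonzero linear form.

\section{Uniqueness of transformation}

\subsection{Statement \label{5A}}

\begin{theorem} \label{main}
In each of the classes (C), (B) and (I) there is a thin set of initial data with the following property. Let $X$ be a flow whose datum is outside this set, and let $\tilde X$ be any second flow on any connected open set $\U$. Suppose that one of the following holds on $\U$:
\begin{enumerate}
\item[(a)] $\tilde V=V$;
\item[(b)] $\tilde\A_a=\A_a$;
\item[(c)] $\tilde p-p$ depends on $\tau$ alone;
\item[(d)] $\tilde\A_a\times\A_a=0$, and $\tilde\A_a\ne0$ on a dense subset.
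\end{enumerate}
Then there are constants $\lambda>0$ and $Z\in\RR^3$ such that $\tilde\kappa=\kappa/\lambda$ and, near every point of $\U$,
\begin{equation}
\tilde X=\iota\big(\sqrt\lambda\,(X+Z\tau)\big), \label{result}
\end{equation}
where $\iota$ is a local isometry from Euclidean space to $\tilde M$. If $\tilde M$ is Euclidean space, $\iota$ is one isometry for the whole of $\U$.

In case (a), $\lambda=1$ and $Z=0$. In case (b), $\lambda=1$. In case (c), $\tilde\rho=\rho/\lambda$.
\end{theorem}

The remaining freedom cannot be reduced. The transformation (\ref{result}), with $\tilde p=p$ and $\tilde\rho=\rho/\lambda$, always gives a second flow. It satisfies (a) if $\lambda=1$ and $Z=0$, and (b) if $\lambda=1$.

The proof applies Lemma~\ref{lift} to a finite list of systems, none of which depends on the second flow. The thin set of the theorem is the union of their exceptional sets. From now on the datum is outside it.

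We begin by showing that $v\times\A\neq0$ on a dense set. Suppose that $v\times\Dt v$ vanishes on an open set. Take $N=1$, $z=0$ and $\ell=1$, with the equations $\ptl_1z=0$ and $(v\times\Dt v)_i=0$. By (\ref{det}), $\xi_1\sigma(v\times\xi)_i$ vanishes on the cone for each $i$. So $v=0$ at the rational points of the open set, and hence throughout it. The equations $\ptl_1z=0$ and $v^1=0$, with $\ell=0$, then imply that $\xi_1^2$ vanishes on the cone. This is impossible.

In particular $\A_a\ne0$ on a dense set. By (\ref{lag}), each of (b) and (c) therefore implies (d). It is enough to treat (a) and (d).

\subsection{Coincidence of the sound cones \label{5B}}

Let $P$ be a rational point in the open dense set on which (\ref{s5}) is available. In case (d) we require also $\nabla\tilde p(P)\ne0$, which again holds on an open dense set. We apply Lemma~\ref{lift}, with $\ell=1$ and the unknown (\ref{z}), to (\ref{s1})--(\ref{s5}) and one further equation:
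\begin{align}
\text{case (a):}\quad &\ptl_1\big[(GW)_1-v^1\big]=0, \label{xa}\\
\text{case (d):}\quad &(\nabla\tilde p\times\Dt v)_i=0 . \label{xd}
\end{align}
The index $i$ is chosen so that the linear form $(\nabla\tilde p\times\xi)_i$ is not zero at $P$. Put
\[
\sigma'=\zeta_0-Z\cdot\xi,\qquad \tilde q=G^{-1}(\xi,\xi)-\tilde\kappa\sigma^2 ,
\]
so that $W\cdot\xi=\sigma-\sigma'$. Let us solve (\ref{amp}) at a point $\zeta$ where $\sigma\sigma'\tilde q\ne0$. A hat denotes the amplitude of a field.

Write $\hat Z=\sigma'Y$. Equation (\ref{s1}) gives
\[
\hat G=\xi\otimes GY+GY\otimes\xi ,
\]
so the symbol of $\Gamma^i_{jk}$ is $\xi_j\xi_kY^i$. Put $U=\hat v+\sigma Y$. By (\ref{R}), the symbol of $\Dt v+R$ is
\[
\sigma\hat v+\big[\sigma\sigma'+(\sigma-\sigma')\sigma'+(\sigma-\sigma')^2\big]Y=\sigma U .
\]
Similarly, the symbol of $\ptl_iW^i+\Gamma^i_{ij}W^j$ is $\xi\cdot U$. Equations (\ref{s2})--(\ref{s4}) become
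\begin{gather*}
\tilde\rho\sigma GU+\xi\hat p=0,\qquad \sigma\hat\rho+\tilde\rho\,\xi\cdot U=0,\\
\hat\rho=\tilde\kappa\hat p,\qquad \hat s=0 .
\end{gather*}
Eliminating $U$ and $\hat\rho$ gives $\tilde q\,\hat p=0$. Therefore
\begin{equation}
\hat p=\hat\rho=\hat s=0,\qquad U=0,\qquad Y=-\theta\xi/\sigma . \label{sol}
\end{equation}
Equation (\ref{s5}) now gives $\hat\kappa=0$, provided that the nonzero linear form $\zeta\wedge\dd y_1\wedge\dd y_2\wedge\dd y_3$ does not vanish at $\zeta$.

In case (a) we have $GW=v$, and the amplitude of $GW-v$ is
\[
\hat GW+G(\hat v+\hat Z)-\hat v=\xi\,(v\cdot Y)+GU-\hat v .
\]
By (\ref{sol}), equation (\ref{xa}) reduces to
\[
\theta\,\xi_1^2(\sigma+v\cdot\xi)/\sigma=0 .
\]
In case (d), equation (\ref{xd}) reduces to $\theta\,\sigma(\nabla\tilde p\times\xi)_i=0$.

In both cases, then, (\ref{amp}) has only the solution $\theta=0$, $\hat z=0$, unless $\zeta$ lies on $\tilde q=0$ or on one of finitely many hyperplanes. Lemma~\ref{lift} shows that the sound cone is contained in the union of these sets. Hence $q$ divides $\tilde q$. Comparing the two quadratic forms in the variables $(\sigma,\xi)$, we obtain
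\begin{equation}
G=\lambda I,\qquad \tilde\kappa=\kappa/\lambda, \label{conf}
\end{equation}
with $\lambda>0$. The points $P$ are dense. So (\ref{conf}) holds everywhere, with the smooth function $\lambda=\frac13\mathrm{tr}\,G$.

\subsection{Removal of the conformal factor \label{5C}}

By (\ref{s1}) and (\ref{conf}), $Z(t,\cdot)$ is a conformal Killing field of Euclidean space. Liouville's theorem states that, on a connected open subset of $\RR^3$, these fields are the linear combinations of ten fixed polynomial fields $K_1,\dots,K_{10}$. Thus locally $Z=\sum c_i(t)K_i(x)$, with smooth $c_i$.

We now take $z=(c_1,\dots,c_{10},\lambda)$ as the auxiliary unknown. It satisfies
\begin{equation}
\ptl_1c_i=0,\qquad \ptl_t\lambda=Z\cdot\nabla\lambda+\tfrac23\lambda\sum c_i\,\dv K_i , \label{aux}
\end{equation}
the last equation being the trace of (\ref{s1}). These eleven equations do not involve $v$, and their symbol has determinant $\xi_1^{10}\sigma'$.

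Suppose that a further scalar equation $H(t,x,j^\ell v,j^1z)=0$ holds. Lemma~\ref{lift} shows that $\xi_1^{10}\sigma'H_v(\zeta)\xi$ vanishes on the sound cone at every rational point. Hence
\begin{equation}
H_v(\zeta)\xi=0\quad\text{whenever } q(\zeta)=0 . \label{rule}
\end{equation}
If $\ell=0$, the left side is linear in $\xi$. Then (\ref{rule}) says that $\ptl H/\ptl v=0$ at the rational points, and so everywhere by continuity.

In case (a), take $H=\lambda(v^1+Z^1)-v^1$ and $\ell=0$. We obtain $\lambda=1$, and then $GW=v$ gives $Z=0$.

In case (d), the relations $\tilde\A_a=\lambda F^T(\Dt v+R)$ and $\A_a=F^T\Dt v$ give $R\times\Dt v=0$. By (\ref{R}), $R$ is a quadratic polynomial in $v$ whose coefficients are functions of $x$ and $j^1z$. We use (\ref{rule}) three times.
\begin{enumerate}
\item Take for $H$ a component of $R\times\Dt v$, with $\ell=1$. Then $\sigma\,R\times\xi$ vanishes on the cone, so $R=0$.
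\item Take $H=R^i$, with $\ell=0$. This gives $\ptl R/\ptl v=0$.
\item Take $H=\ptl R^i/\ptl v^j$, with $\ell=0$. This gives $\ptl^2R/\ptl v^2=0$.
\end{enumerate}
The third result says that $\Gamma=0$, so $\nabla\lambda=0$. The second then gives $\nabla Z=0$, and the first gives $\ptl_tZ=0$. Finally (\ref{aux}) gives $\ptl_t\lambda=0$.

In both cases $\lambda$ and $Z$ are locally constant, and hence constant because $\U$ is connected. The equation $\ptl_tg=Dg\,Z$ shows that locally $g$ depends only on $x+Zt$. Together with $G=\lambda I$, this is (\ref{result}). If $\tilde M$ is Euclidean, then $\iota(y)=Qy+y_0$ with $Q$ orthogonal. The locally constant quantities $Q$ and $y_0$ are again constant.

We have also found $\tilde\A_a=\lambda\A_a$, and $\A_a\neq0$ on a dense set. This gives $\lambda=1$ in case (b). By (\ref{lag}), it gives $\tilde\rho=\rho/\lambda$ in case (c). The theorem is proved. \hfill$\Box$

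\subsection{The nine matrix elements \label{5D}}

Let us return to the setting of \cite{Ka07}, in which both flows are in Euclidean space and $a$ is a mass coordinate for both. For a generic flow, the equality $\tilde V=V$ gives $\tilde F=QF$ on $\U$, with a \emph{constant} rotation $Q$. The local rotation noted in \cite{Ka07} is thus already fixed by the velocity, up to three constants.

To fix these constants, it is enough to know $v$ and $\A$ for one particle at one instant with $v\times\A\ne0$. Such points are dense, by Sec.~\ref{5A}. The conditions $Qv=v$ and $Q\A=\A$ give $Q=I$, and all nine elements of $F$ are then determined throughout $\U$.

The pressure can be used in place of $V$. In mass coordinates we have $\tilde\rho\lambda^{3/2}=\rho$, while case (c) gives $\tilde\rho\lambda=\rho$. Hence $\lambda=1$, and $p(\tau,a)$ determines the motion up to a Galilean transformation.

\section{Summary and discussion}

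The nine algebraic relations among velocity, acceleration and vorticity do not fix the transformation between the $a$-space and the $x$-space. For generic solutions of Euler's equation, however, the transformation is fixed by one field in the $a$-space, up to the constant symmetries of that field. The field may be the velocity, the acceleration or the pressure, and it may be given on an arbitrarily small open set. The same data show that the $x$-space is flat there, and they determine the speed of sound up to the unit of length. The vorticity Lagrangian of \cite{Ka07} is not needed for this conclusion.

The swirling flow (\ref{swirl}) shows that some data must be excluded. We have proved that the excluded set is meagre and has probability zero, but we have not classified its elements. The theorem asserts uniqueness among smooth flows. It does not provide a stability estimate or a reconstruction formula.

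\end{document}
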